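\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Lm}{L^\infty_{\leq m}(\Omega)}
\newcommand{\diam}{\operatorname{diam}}

\title{Multiscale Carleman estimates for waves\\ and recovery of a potential in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baudouin, de Buhan and Ervedoza gave a globally convergent algorithm that recovers a potential in the wave equation from one measurement of the flux, under the Gamma-condition and in the time given by the multiplier method. They asked what remains true under the Geometric Control Condition (GCC). We prove a weighted estimate whose weight is a finite sum of Carleman weights with well separated parameters. In dimension $n\ge2$, under a convexity assumption that includes the Gamma-condition, it yields a globally convergent algorithm and Lipschitz stability in every time larger than the observability time of free waves. This threshold is optimal. Without convexity, the same conclusions hold in large time under the GCC, provided the observed set meets each boundary component and the potential is known near the unobserved boundary. Finally, the GCC alone is not enough: in a convex planar domain, we construct smooth data for which two different smooth potentials produce the same measurement for all times.
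\end{abstract}

\section{Introduction}

This article studies the geometric and time conditions under which a potential in the wave equation can be reconstructed from a single boundary measurement. It continues the work \cite{BBE13} of Baudouin, de Buhan and Ervedoza in two directions:
\begin{itemize}
\item we extend their convergence theorem down to the optimal observation time, and to more general geometries;
\item we show that it cannot hold under the Geometric Control Condition alone, a question left open in \cite[Section 5]{BBE13}.
\end{itemize}

\subsection{Setting}

Let $\Omega\subset\R^n$, $n\geq2$, be a smooth bounded connected open set with outward normal $\nu$. Let $\Gamma_0$ be a nonempty open subset of $\partial\Omega$, and let $T>0$. All functions are real valued. We write $\square=\partial_t^2-\Delta$, denote by $\Lm$ the closed ball of radius $m$ in $L^\infty(\Omega)$, and set
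$$
\cT=\big\{z\in C([0,T];H^1_0(\Omega))\cap C^1([0,T];L^2(\Omega)):\ \square z\in L^2(\Omega\times(0,T)),\ z(0)=0\big\}.
$$
Given $q\in\Lm$, $f\in L^2(\Omega)$ and $g\in L^2(\Omega\times(0,T))$, there is a unique $z\in\cT$ with
\begin{equation}\label{eqz}
\square z+qz=g,\qquad \partial_tz(0)=f .
\end{equation}
By the energy and hidden regularity estimates \cite{Lions}, the norm of $z$ in $C([0,T];H^1_0)\cap C^1([0,T];L^2)$ and that of $\partial_\nu z$ in $L^2(\partial\Omega\times(0,T))$ are at most $C(m)(\|f\|_{L^2}+\|g\|_{L^2})$.

Let $T_*\in[0,\infty]$ be the infimum of the times $T$ for which there is $C$ such that
\begin{equation}\label{obs}
\int_\Omega|\partial_tz(0)|^2dx\leq C\int_0^T\!\!\int_{\Gamma_0}|\partial_\nu z|^2d\sigma dt
\qquad\text{for all }z\in\cT\text{ with }\square z=0.
\end{equation}
These solutions extend as odd functions of time. By the theorem of Bardos, Lebeau and Rauch \cite{BLR}, \eqref{obs} therefore holds if every generalized ray meets $\Gamma_0$ at a non-diffractive point during $(-T,T)$, which is the GCC in time $2T$. Up to the borderline cases discussed in \cite{BLR,BG}, $2T_*$ is the geometric control time. We take \eqref{obs} as the definition, so these cases play no role below.

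Our weights are built on a function $d\in C^\infty(\overline\Omega)$ such that
\begin{equation}\label{convex}
D^2d\geq 2\,\mathrm{Id}\quad\text{and}\quad\nabla d\neq0\qquad\text{in }\overline\Omega .
\end{equation}
We also use an open set $O\subset\R^n$, possibly empty, on which the potential will be known.

\medskip
\noindent{\bf Geometric and time conditions:} We assume one of the following.
\begin{itemize}
\item[(A)] Some $d$ satisfies \eqref{convex} and $\partial_\nu d\leq0$ on $\partial\Omega\setminus\Gamma_0$, and $T>T_*$. In this case $O=\emptyset$.
\item[(B)] The set $O$ contains $\partial\Omega\setminus\Gamma_0$, and $T>\max\{T_*,L\}$, where
$$L=\diam\Omega+\sup_{y\in\partial\Omega}\operatorname{dist}_{\partial\Omega}(y,\Gamma_0).$$
In this case $d=|x-x_0|^2$ for an arbitrary $x_0\notin\overline\Omega$.
\end{itemize}
The length $L$ is finite when $\Gamma_0$ meets every component of $\partial\Omega$. In (B), the set $O$ may be arbitrarily thin. The assumptions of \cite{BBE13} are
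\begin{equation}\label{gamma}
\exists\,x_0\notin\overline\Omega,\qquad \Gamma_0\supset\{x\in\partial\Omega:(x-x_0)\cdot\nu\geq0\},\qquad T>\sup_{\Omega}|x-x_0|.
\end{equation}
They imply (A) with $d=|x-x_0|^2$, because the multiplier method \cite{Lions} gives $T_*\leq\sup_\Omega|x-x_0|$. (If $\Gamma_0$ is not open, use its interior.)

\medskip
\noindent{\bf Weight functions:} Given $\delta>0$, let $J$ be the integer part of $(\max d-\min d)/\delta$. For positive parameters $s_0,\dots,s_J$, we set
\begin{equation}\label{rho}
\rho(x)=\sum_{j=0}^Je^{2s_j(d(x)-c_j)},\qquad c_j=\min_{\overline\Omega}d+j\delta .
\end{equation}
This weight does not depend on time. In the time variable, source terms are measured in a Hilbert space $\cH$ that is \emph{compactly} embedded in $L^2(0,T)$, with $\|\cdot\|_{L^2}\leq\|\cdot\|_\cH$. Any such space is allowed, for instance $H^\sigma(0,T)$ with $\sigma>0$. For $g=g(x,t)$, we write $\|g\|_\cH$ for the function $x\mapsto\|g(x,\cdot)\|_\cH$.

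Our main estimate takes the place of \cite[Theorem 1.2]{BBE13}.

\begin{theorem}\label{ThmCarleman}
Assume {\rm(A)} or {\rm(B)}, and fix $m>0$ and $\cH$. There exist positive constants $\delta$, $s_*$, $M$ and a nondecreasing function $K$ such that, whenever
\begin{equation}\label{param}
s_0\geq s_*,\qquad s_{j+1}\geq K(s_j)\quad(0\leq j<J),\qquad\lambda\geq K(s_J),
\end{equation}
one has
\begin{equation}\label{main}
s_0^{1/2}\int_\Omega\rho\,|\partial_tz(0)|^2dx\leq M\int_\Omega(\rho+\lambda\mathbf 1_O)\|\square z+qz\|_\cH^2\,dx+M\lambda\int_0^T\!\!\int_{\Gamma_0}|\partial_\nu z|^2d\sigma dt
\end{equation}
for all $q\in\Lm$ and all $z$ in $\cT_q=\{z\in\cT:\square z+qz\in L^2(\Omega;\cH)\}$.
\end{theorem}

Estimate \eqref{main} implies \eqref{obs}, so it is false for $T<T_*$.

\subsection{Applications to inverse problems}

We consider the following question.
\begin{quote}
Let the data $h,h_\partial,w_0,w_1$ be known, and let $W=W[Q]$ solve
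\begin{equation}\label{EqW}
\left\{\begin{array}{ll}
\square W+QW=h&\text{in }\Omega\times(0,T),\\
W=h_\partial&\text{on }\partial\Omega\times(0,T),\\
W(0)=w_0,\quad\partial_tW(0)=w_1\quad&\text{in }\Omega.
\end{array}\right.
\end{equation}
How can $Q=Q(x)$ be computed from $\partial_\nu W$ on $\Gamma_0\times(0,T)$?
\end{quote}
We keep the hypotheses of \cite{BBE13} on the potential and the solution:
\begin{equation}\label{hyp}
Q\in\Lm,\qquad W[Q]\in H^1(0,T;L^\infty(\Omega)),\qquad|w_0|\geq\alpha>0\ \text{ in }\Omega.
\end{equation}
They imply (Lemma \ref{LemH}) that there is a space $\cH$ as above with
\begin{equation}\label{kappa}
\kappa=\operatorname*{ess\,sup}_{x\in\Omega}\|\partial_tW[Q](x,\cdot)\|_\cH<\infty .
\end{equation}
We fix such a space. If $W[Q]\in H^2(0,T;L^\infty(\Omega))$, one can take $\cH=H^1(0,T)$. The set of admissible potentials is
$$\cQ=\{q\in\Lm:\ q=Q\text{ in }O\cap\Omega\}.$$
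In case (A) it is the whole of $\Lm$. For $q\in\cQ$, $\mu\in L^2(\Gamma_0\times(0,T))$ and $z\in\cT_q$, let
\begin{equation}\label{functional}
F_q[\mu](z)=\frac12\int_\Omega(\rho+\lambda\mathbf 1_O)\|\square z+qz\|_\cH^2\,dx+\frac\lambda2\int_0^T\!\!\int_{\Gamma_0}|\partial_\nu z-\mu|^2d\sigma dt .
\end{equation}
We use the iteration of \cite{BBE13} with this new functional.

\begin{algorithm}\label{Algo}
Start from any $q^0\in\cQ$. Given $q^k\in\cQ$:
\begin{itemize}
\item compute $\mu^k=\partial_t\partial_\nu(W[q^k]-W[Q])$ on $\Gamma_0\times(0,T)$;
\item find the minimizer $Z^k$ of $F_{q^k}[\mu^k]$ on $\cT_{q^k}$, and set $\tilde q^{k+1}=q^k+\partial_tZ^k(0)/w_0$;
\item set $q^{k+1}=\max\{-m,\min\{m,\tilde q^{k+1}\}\}$ in $\Omega\setminus O$, and $q^{k+1}=q^k$ in $\Omega\cap O$.
\end{itemize}
\end{algorithm}

\begin{theorem}\label{ThmConv}
Assume {\rm(A)} or {\rm(B)}, and \eqref{hyp}. Choose the parameters as in \eqref{param}. Then each $F_{q^k}[\mu^k]$ is strictly convex and coercive, and for all $k\geq0$,
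\begin{equation}\label{contraction}
\int_\Omega\rho\,(q^{k+1}-Q)^2dx\leq\frac{M\kappa^2}{\alpha^2\sqrt{s_0}}\int_\Omega\rho\,(q^k-Q)^2dx .
\end{equation}
Thus, for $s_0$ large, $q^k\to Q$ geometrically in $L^2(\Omega)$ from every initial guess. Moreover, there is $C>0$ such that
\begin{equation}\label{stab}
\|q-Q\|_{L^2(\Omega)}\leq C\,\|\partial_t\partial_\nu(W[q]-W[Q])\|_{L^2(\Gamma_0\times(0,T))}\qquad\text{for all }q\in\cQ.
\end{equation}
\end{theorem}

\begin{remark}\label{RemDisk}\rm
The gain in time can be arbitrarily large. Let $\Omega$ be the unit disk and $\Gamma_0=\{x\in\partial\Omega:x_1<a\}$, with $0<a<1$. The function $d=|x-(2/a,0)|^2$ is as required in (A). A ray cannot step over $\Gamma_0$, which is longer than a half circle. So a piece of ray avoiding $\Gamma_0$ has length less than $\pi$ between its first and last contacts with the boundary, and less than $\pi+4$ in all. Hence Theorem \ref{ThmConv} applies for every $T>2+\pi/2$, \emph{whatever $a$ is}.

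In contrast, \eqref{gamma} forces $x_0\cdot y_\pm>1$ at the two points $y_\pm=(a,\pm\sqrt{1-a^2})$, hence $T>1+1/a$. The more general weights $d(x)-\beta t^2$, $\beta<1$, do not help much, since they are used under the condition $\beta T^2>\max d-\min d$. Indeed, if $d$ is as in (A), then $d(0)\geq d(y_\pm)+1$. By convexity, $d(a,0)\leq d(0)-1$ and $d(-1,0)\geq d(0)+1/a$, so this condition requires $T>a^{-1/2}$.
\end{remark}

\subsection{Optimality of the assumptions}

The time in (A) is optimal for the inverse problem itself.

\begin{theorem}\label{ThmTime}
Assume \eqref{hyp} with $\|Q\|_{L^\infty}<m$. If \eqref{stab} holds for all $q\in\Lm$, then $T\geq T_*$.
\end{theorem}

Nor can one drop both the convexity in (A) and the prior knowledge in (B).

\begin{theorem}\label{ThmCounter}
There exist a smooth bounded convex domain $\Omega\subset\R^2$ and an open set $\Gamma_0\subset\partial\Omega$ satisfying the GCC, with the following property. There are a potential $Q\in C^\infty(\overline\Omega)$, $Q\not\equiv0$, and smooth sources $h,h_\partial$ such that, for $(w_0,w_1)=(1,0)$, the solutions $W[Q]$ and $W[0]$ of \eqref{EqW} are smooth on $\overline\Omega\times\R$ and
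$$\partial_\nu W[Q]=\partial_\nu W[0]\qquad\text{on }\Gamma_0\times\R .$$
One can take for $\partial\Omega\setminus\Gamma_0$ three arbitrarily short segments, and $Q$ arbitrarily small.
\end{theorem}

We close this section with the related literature. Carleman estimates entered the study of inverse problems with \cite{BK}. Lipschitz stability under multiplier conditions was obtained by compactness and uniqueness in \cite{Yam} and by global Carleman estimates in \cite{IY}; see \cite{BY} for general pseudoconvex weights. The algorithm of \cite{BBE13} was made numerically tractable in \cite{BBE17}, still under \eqref{gamma}, and was adapted to the wave speed in \cite{BBEO}.

The closest result on sharp times is due to Stefanov and Uhlmann \cite{SU}. They prove uniqueness by crossing a convex foliation in small steps, alternating a local Carleman estimate with Tataru's theorem, and we borrow this idea. Their leaves may meet $\partial\Omega$ only inside the observed set, and their stability results concern rays that reach it without reflection. This excludes the situation of Remark \ref{RemDisk}. The new points here are the treatment of reflections, which shows that the time needed for uniqueness never exceeds $T_*$, and the assembly of the steps into a single weighted inequality with a large parameter, which is what the algorithm needs. For a potential known near the whole boundary, Bellassoued \cite{Bel} proved logarithmic stability from an arbitrary observed set; case (B) is a Lipschitz and constructive counterpart under the GCC.

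The proof of Theorem \ref{ThmCounter} chains solutions of increasing frequency, as in the non-uniqueness examples of Kumano-go \cite{Ku} and Alinhac and Baouendi \cite{AB}. Liao, L\"u and Zhang \cite{LLZ} recently showed that the GCC does not imply internal observability for time-dependent potentials. Their construction also contains a correction whose denominator is a sum of squares, comparable to \eqref{psi} below. Our problem is a different one: the potentials are independent of time, the observation is on the boundary, and the residual must be divisible, at all times, by one fixed function of $x$.

\subsection{Outline and notations}

Section \ref{SecCarl} proves Theorem \ref{ThmCarleman}. Section \ref{SecInv} proves Theorems \ref{ThmConv} and \ref{ThmTime}. Section \ref{SecCounter}, which is independent of the others, proves Theorem \ref{ThmCounter}. In Sections \ref{SecCarl} and \ref{SecInv}:
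\begin{itemize}
\item $\Omega_c=\{x\in\Omega:d(x)>c\}$ and $\Gamma_+=\{x\in\partial\Omega:\partial_\nu d(x)>0\}$;
\item $\cS f+\cD g$ is the solution of \eqref{eqz} for $q=0$, so that $\cS f$ is a free wave and $\cD g$ has zero initial data;
\item $M$ denotes constants independent of $z$, of $q\in\Lm$ and of the large parameters.
\end{itemize}

\section{Weighted estimates}\label{SecCarl}

\subsection{A Carleman estimate in small time}

The following estimate is of a classical type (compare \cite{BBE17,BY}), and the term at $t=0$ is obtained as in \cite{IY,BBE13}. On a short time interval the proof is brief, and we include it.

\begin{proposition}\label{PropCarl}
Assume \eqref{convex}. Let $0<t_0\leq\min\{T,\min|\nabla d|\}$ and $\varphi=d(x)-t^2/4$. There exist $s_*\geq1$ and $M$ such that, for all $s\geq s_*$, $q\in\Lm$ and $v\in\cT$ vanishing near $t=t_0$,
\begin{multline}\label{carl}
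s^{1/2}\int_\Omega e^{2sd}|\partial_tv(0)|^2dx\\
\leq M\int_0^{t_0}\!\!\int_\Omega e^{2s\varphi}|\square v+qv|^2dxdt+Ms\int_0^{t_0}\!\!\int_{\Gamma_+}e^{2s\varphi}|\partial_\nu v|^2d\sigma dt .
\end{multline}
\end{proposition}

\begin{proof}
The projections of $v$ on the first Dirichlet eigenfunctions satisfy the same hypotheses, and all terms of \eqref{carl} pass to the limit. We may thus assume that $v$ is smooth in $x$ and $H^2$ in $t$. Norms and scalar products are those of $L^2(\Omega\times(0,t_0))$. Set
$$
w=e^{s\varphi}v,\qquad Y=\tfrac t2\,\partial_t+\nabla d\cdot\nabla,\qquad b=\operatorname{div}_{t,x}Y=\tfrac12+\Delta d,\qquad X=\tfrac{t^2}4-|\nabla d|^2 .
$$
Then $e^{s\varphi}(\square+q)v=P_1w+P_2w+(2s+q)w$, where
$$P_1w=\square w+s^2Xw,\qquad P_2w=s\big(2Yw+(b-2)w\big).$$
We integrate by parts. No term appears at $t=0$, where both $w$ and $Yw$ vanish:
\begin{align*}
\langle\partial_t^2w,2Yw\rangle&=\iint(b-1)|\partial_tw|^2,\\
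\langle-\Delta w,2Yw\rangle&=\iint\big(2D^2d(\nabla w,\nabla w)-b|\nabla w|^2\big)-\int_0^{t_0}\!\!\int_{\partial\Omega}\partial_\nu d\,|\partial_\nu w|^2,\\
\langle\square w,(b-2)w\rangle&=\iint(b-2)\big(|\nabla w|^2-|\partial_tw|^2\big)-\frac12\iint\Delta b\,w^2,\\
\langle Xw,2Yw+(b-2)w\rangle&=\iint\Big(2D^2d(\nabla d,\nabla d)+2|\nabla d|^2-\frac34t^2\Big)w^2 .
\end{align*}
The last bracket is at least $5\min|\nabla d|^2$. Therefore
$$
\langle P_1w,P_2w\rangle\geq s\|\partial_tw\|^2+\big(5s^3\min|\nabla d|^2-Ms\big)\|w\|^2-Ms\int_0^{t_0}\!\!\int_{\Gamma_+}|\partial_\nu w|^2 .
$$
For $s$ large, $\|(2s+q)w\|^2$ is absorbed, and $\|P_1w\|^2+s\|\partial_tw\|^2$ is bounded by the right-hand side of \eqref{carl}. Finally,
$$
\langle P_1w,\partial_tw\rangle=-\frac12\int_\Omega|\partial_tw(0)|^2dx-\frac{s^2}4\iint t\,w^2 ,
$$
so $s^{1/2}\int_\Omega|\partial_tw(0)|^2\leq\|P_1w\|^2+s\|\partial_tw\|^2$. Since $\partial_tw(0)=e^{sd}\partial_tv(0)$, this gives \eqref{carl}.
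\end{proof}

\subsection{Unique continuation above a level set}

A \emph{broken ray} is a unit speed billiard trajectory $\gamma:\R\to\overline\Omega$ whose reflections are transversal and finite in number on bounded intervals. We use three known facts.
\begin{itemize}
\item[(F1)] (Tataru \cite{Tataru}; see also \cite{LL} and \cite[Proposition 2.1]{SU}.) Let $U'\subset U$ be open sets of $\R^n$ and $q\in L^\infty(U)$. Let $u\in H^1_{loc}(U\times(-T,T))$ solve $\square u+qu=0$ and vanish on $U'\times(-T,T)$. If $x$ is joined to $U'$ by a path in $U$ of length less than $\ell<T$, then $u=0$ near $\{x\}\times(-T+\ell,T-\ell)$.
\item[(F2)] (Gaussian beams \cite{Ralston}; see also \cite{BLR}.) Let $\gamma$ be a broken ray with $\gamma(0)\in\Omega$ that avoids $\overline{\Gamma_0}$ during $[-T_0,T_0]$. Then there are finite energy Dirichlet solutions of $\square u_k=0$ with $\|\partial_tu_k(0)\|_{L^2}=1$ and $\partial_\nu u_k\to0$ in $L^2(\Gamma_0\times(-T_0,T_0))$.
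\item[(F3)] (\cite[Chapter 6]{CFS}.) Almost every $(x,\xi)\in\Omega\times\mathbb S^{n-1}$ is the initial condition of a broken ray.
\end{itemize}
Applying \eqref{obs} to the odd parts of the $u_k$, we deduce from (F2) that if $T_0>T_*$, every broken ray with $\gamma(0)\in\Omega$ meets $\overline{\Gamma_0}$ during $[-T_0,T_0]$.

\begin{lemma}\label{LemUC}
Assume {\rm(A)} or {\rm(B)}. There is $\ell\in(0,T)$ with the following property. Let $c\in\R$, $q\in L^\infty(\Omega)$ and $z\in\cT$ satisfy
$$\square z+qz=0\ \text{ in }\big(\Omega_c\cup(O\cap\Omega)\big)\times(0,T),\qquad\partial_\nu z=0\ \text{ on }\Gamma_0\times(0,T).$$
Then $z=0$ in $\Omega_c\times(0,T-\ell)$, and $\partial_\nu z=0$ on $\Gamma_+\times(0,T-\ell)$.
\end{lemma}

\begin{proof}
In case (A), fix $T_*<T_0<\ell<T$. In case (B), fix $L<\ell<T$. Extend $d$ smoothly to $\R^n$ and set $U_c=\{d>c\}\cup O$.

\medskip\noindent{\bf Step 1. Continuation along a path.}
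Suppose that $x$ is joined to a point $y\in\overline{\Gamma_0}$ by a path in $U_c\cap\overline\Omega$ of length less than $\ell$. We claim that $z$ vanishes near $x$ for $0<t<T-\ell$.

Moving $y$ slightly, we may assume $y\in\Gamma_0$. Push the path for a short time along a smooth vector field that points strictly inward on $\partial\Omega$. This shows that every $x'\in\Omega$ close to $x$ is joined to $y$ by a path of length less than $\ell$ lying in $U_c\cap\Omega$, except for its end point. Let $B\subset U_c$ be a ball centered at $y$ with $B\cap\partial\Omega\subset\Gamma_0$. Extend $z$ as an odd function of $t$, and extend $z$ and $q$ by zero to $B\setminus\Omega$. Since $z(0)=0$ and the Cauchy data of $z$ vanish on $\Gamma_0$, we obtain an $H^1$ solution of $\square z+qz=0$ in $((U_c\cap\Omega)\cup B)\times(-T,T)$. The claim follows from (F1) with $U'=B\setminus\overline\Omega$.

\medskip\noindent{\bf Step 2. Case (A).}
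Let $x\in\Omega_c$. As $n\geq2$, there is a unit vector orthogonal to $\nabla d(x)$. By (F3), we can find a broken ray $\gamma$ such that the segment $[x,\gamma(0)]$ lies in $\Omega_c$ and has length less than $\ell-T_0$, and
\begin{equation}\label{tangent}
d(\gamma(0))-T_0\,|\gamma'(0)\cdot\nabla d(\gamma(0))|>c .
\end{equation}
Let $t_1$ be a time of smallest modulus at which $\gamma(t_1)\in\overline{\Gamma_0}$. We know that $|t_1|\leq T_0$.

Between $0$ and $t_1$, the function $d\circ\gamma$ is convex. Indeed, it is convex on each straight piece, and at a reflection its derivative jumps by
$$-2\,(\gamma'(t^-)\cdot\nu)\,\partial_\nu d\geq0,$$
because $\gamma'(t^-)\cdot\nu>0$ and the reflection takes place outside $\Gamma_0$. By \eqref{tangent}, $d\circ\gamma>c$ between $0$ and $t_1$. Step 1 therefore applies to $x$. The assertion on the flux is trivial here, since $\Gamma_+\subset\Gamma_0$.

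\medskip\noindent{\bf Step 3. Case (B).}
A shortest path in $\partial\Omega$ from a point of $\partial\Omega\setminus\Gamma_0$ to $\overline{\Gamma_0}$ stays in $\partial\Omega\setminus\Gamma_0\subset O$. By Step 1, $z$ vanishes near $\partial\Omega\setminus\Gamma_0$ for $t<T-\ell$, so $\partial_\nu z=0$ on $\partial\Omega\times(0,T-\ell)$. From $x\in\Omega_c$, move radially away from $x_0$ until $\partial\Omega$ is reached, and continue along such a boundary path if necessary. The resulting path lies in $U_c\cap\overline\Omega$ and has length at most $L$, so Step 1 applies again.
\end{proof}

From now on, we fix
\begin{equation}\label{t0}
t_0=\min\{T-\ell,\ \min|\nabla d|\},\qquad\delta=t_0^2/32 .
\end{equation}

\subsection{A compactness argument}

For $z\in\cT$, set $\|z\|_*^2=\|z\|^2_{H^1(\Omega\times(0,T))}+\|\partial_\nu z\|^2_{L^2(\partial\Omega\times(0,T))}$.

\begin{lemma}\label{LemCompact}
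Let $\cH$ be any Hilbert space compactly embedded in $L^2(0,T)$. If $g_k\rightharpoonup0$ in $L^2(\Omega;\cH)$, then $\|\cD g_k\|_*\to0$.
\end{lemma}

\begin{proof}
Let $\Pi_N$ be the orthogonal projection on the first $N$ elements of the cosine basis of $L^2(0,T)$. By compactness, $1-\Pi_N\to0$ in operator norm from $\cH$ to $L^2(0,T)$. Since $\|\cD g\|_*\leq C\|g\|_{L^2}$, it suffices to treat $g_k=a_k(x)e(t)$, with $e$ smooth and $a_k\rightharpoonup0$ in $L^2(\Omega)$.

In that case $v_k=\cD g_k$ satisfies $\partial_tv_k=\cS(e(0)a_k)+\cD(a_ke')$, which is bounded in $H^1(\Omega\times(0,T))$. Hence $\Delta v_k=\partial_t^2v_k-g_k$ is bounded in $L^2$. By elliptic regularity, $v_k\rightharpoonup0$ in $H^2(\Omega\times(0,T))$. Rellich's theorem and the compactness of the trace give the result.
\end{proof}

For $q\in\Lm$ and $z\in\cT_q$, we write $f=\partial_tz(0)$, $G=\|\square z+qz\|_\cH^2$, and
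\begin{align*}
\cB&=\int_0^T\!\!\int_{\Gamma_0}|\partial_\nu z|^2d\sigma dt+\int_{O\cap\Omega}G\,dx,\\
\cN_c(z)&=\|z\|^2_{H^1(\Omega_c\times(0,t_0))}+\|f\|^2_{L^2(\Omega_c)}+\|\partial_\nu z\|^2_{L^2(\Gamma_+\times(0,t_0))}.
\end{align*}

\begin{proposition}\label{PropOuter}
Assume {\rm(A)} or {\rm(B)}. There is a constant $M$ and, for all $c\in\R$ and $\eta>0$, a constant $C_{c,\eta}$, such that for all $q\in\Lm$ and $z\in\cT_q$,
\begin{gather}
\|f\|^2_{L^2(\Omega)}+\|z\|_*^2\leq M\Big(\int_\Omega G+\cB\Big),\label{global}\\
\cN_c(z)\leq\eta\int_\Omega G+C_{c,\eta}\Big(\int_{\Omega_c}G+\cB\Big).\label{outer}
\end{gather}
\end{proposition}

\begin{proof}
We first show that for all $c$ and $\eta$ there is $C$ such that
\begin{equation}\label{weak}
\cN_c(z)\leq\eta\Big(\|f\|^2_{L^2(\Omega)}+\int_\Omega G\Big)+C\Big(\int_{\Omega_c}G+\cB\Big).
\end{equation}
If not, there are $q_k\in\Lm$ and solutions $z_k$ of \eqref{eqz}, with data $(f_k,g_k)$, such that
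$$
\|f_k\|^2_{L^2}+\int_\Omega G_k=1,\qquad\cN_c(z_k)>\eta+k\Big(\int_{\Omega_c}G_k+\cB_k\Big).
$$
The norms $\|z_k\|_*$ are bounded, so $\int_{\Omega_c}G_k+\cB_k\to0$. Along a subsequence, $q_k\to q$ weakly-$*$ in $L^\infty(\Omega)$, $f_k\rightharpoonup f$ in $L^2(\Omega)$, $g_k\rightharpoonup g$ in $L^2(\Omega;\cH)$, and $z_k\to z$ strongly in $L^2(\Omega\times(0,T))$.

As $q_k$ does not depend on time, $q_kz_k$ is bounded in $L^2(\Omega;H^1(0,T))$, and it converges weakly there to $qz$. Now
$$z_k=\cS f_k+\cD g_k-\cD(q_kz_k),$$
and by Lemma \ref{LemCompact} the last two terms converge for $\|\cdot\|_*$. Since $\cB_k\to0$, the sequence $\partial_\nu\cS f_k$ converges in $L^2(\Gamma_0\times(0,T))$. By \eqref{obs}, $f_k\to f$ strongly. Thus $z\in\cT$ solves \eqref{eqz}, $\|z_k-z\|_*\to0$, and $\cN_c(z)\geq\eta$. But $z$ satisfies the hypotheses of Lemma \ref{LemUC}, so $\cN_c(z)=0$. This contradiction proves \eqref{weak}.

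For $c<\min d$ and $\eta=1/2$, \eqref{weak} gives the bound on $f$ in \eqref{global}. The bound on $\|z\|_*$ follows by well-posedness. Inserting \eqref{global} into \eqref{weak} and changing $\eta$ gives \eqref{outer}.
\end{proof}

\subsection{A Carleman estimate with several parameters}

\begin{proof}[Proof of Theorem \ref{ThmCarleman}]
Each term of \eqref{rho} produces an error located strictly above its own level, and the next term absorbs it.

\medskip\noindent{\bf Step 1. One level.}
Let $\chi=\chi(t)$ be smooth, with $0\le\chi\le1$, equal to $1$ on $[0,t_0/2]$ and to $0$ for $t\geq3t_0/4$. Let $c\in\{c_0,\dots,c_J\}$. We apply \eqref{carl} to $v=\chi z$ and multiply by $e^{-2sc}$. We have
$$(\square+q)v=\chi(\square+q)z+2\chi'\partial_tz+\chi''z .$$
Moreover $\varphi\leq d$ everywhere, and $\varphi\leq d-2\delta$ for $t\geq t_0/2$ by \eqref{t0}. Hence
\begin{multline*}
s^{1/2}\int_\Omega e^{2s(d-c)}f^2\leq M\int_\Omega e^{2s(d-c)}G+M\int_0^{t_0}\!\!\int_\Omega e^{2s(d-c-2\delta)}\big(|\partial_tz|^2+z^2\big)\\
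+Ms\int_0^{t_0}\!\!\int_{\Gamma_+}e^{2s(d-c)}|\partial_\nu z|^2 .
\end{multline*}
Outside $\Omega_{c+2\delta}$, the weight in the middle term is at most $1$. The last two terms are therefore bounded by
$$M\|z\|_*^2+M\eta(s)^{-1}\cN_{c+2\delta}(z),\qquad\text{where }\eta(s)=s^{-1}e^{-2s(\max d-\min d)} .$$
We apply \eqref{global}, and \eqref{outer} with $\eta=\eta(s)$. For all $s\geq s_*$, this gives
\begin{equation}\label{layer}
s^{1/2}\int_\Omega e^{2s(d-c)}f^2\leq M\int_\Omega\big(e^{2s(d-c)}+1\big)G+K_0(s)\Big(\int_{\Omega_{c+2\delta}}G+\cB\Big),
\end{equation}
with $M$ independent of $s$. The best constant $C_{c,\eta}$ is nonincreasing in $\eta$, and there are finitely many levels. So we may take $K_0\geq1$ nondecreasing and common to all levels.

\medskip\noindent{\bf Step 2. Summation.}
Set $K(s)=\max\{s,\,K_0(s),\,(2\delta)^{-1}\log K_0(s)\}$ and assume \eqref{param}. Write $\rho_j=e^{2s_j(d-c_j)}$. For $j<J$,
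$$\rho_{j+1}\geq e^{2\delta s_{j+1}}\geq K_0(s_j)\qquad\text{in }\Omega_{c_j+2\delta},$$
while $\Omega_{c_J+2\delta}$ is empty. Also $s_j\geq s_0$, $K_0(s_j)\leq\lambda$ and $\rho\geq\rho_0\geq1$. Adding the inequalities \eqref{layer} for $(s,c)=(s_j,c_j)$, we obtain
$$
s_0^{1/2}\int_\Omega\rho f^2\leq\big(M(J+2)+1\big)\int_\Omega\rho\,G+(J+1)\lambda\,\cB .
$$
Since $J$ does not depend on the parameters, this is \eqref{main}.
\end{proof}

\section{Application to the inverse problem}\label{SecInv}

\subsection{Setting}

For $q\in\Lm$, the difference $u=W[q]-W[Q]$ solves $\square u+qu=(Q-q)W[Q]$ with zero initial and boundary data. The right-hand side belongs to $H^1(0,T;L^2(\Omega))$. Hence $z=\partial_tu$ belongs to $\cT$, and
\begin{equation}\label{diff}
\square z+qz=(Q-q)\,\partial_tW[Q],\qquad\partial_tz(0)=(Q-q)\,w_0 .
\end{equation}
To apply Theorem \ref{ThmCarleman} to $z$ we need \eqref{kappa}, which requires no additional regularity.

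\begin{lemma}\label{LemH}
If $R\in L^2(0,T;L^\infty(\Omega))$, there is a Hilbert space $\cH$, compactly embedded in $L^2(0,T)$, such that $\|R\|_\cH\in L^\infty(\Omega)$.
\end{lemma}

\begin{proof}
Let $\tau_N=\operatorname{ess\,sup}_x\|(1-\Pi_N)R(x,\cdot)\|_{L^2(0,T)}$. We have $\tau_N\leq\|R\|_{L^2(0,T;L^\infty)}$. Moreover $\tau_N\to0$ when $R$ is a simple function of $t$ with values in $L^\infty(\Omega)$, hence for every $R$ by density. Choose an increasing sequence $N_j$ with $\tau_{N_j}\leq2^{-j}$, and set
$$\|e\|_\cH^2=\|e\|_{L^2}^2+\sum_{j\geq1}\|(1-\Pi_{N_j})e\|_{L^2}^2 .$$
This is a weighted $\ell^2$ norm of the cosine coefficients, with weights tending to infinity. The corresponding space has the required properties.
\end{proof}

\subsection{Convergence of Algorithm \ref{Algo}}

\begin{proof}[Proof of Theorem \ref{ThmConv}]
Once \eqref{main} is known, the variational argument of \cite[Section 4]{BBE13} applies. Fix $k$, and define on $\cT_{q^k}$ the bilinear forms
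\begin{align*}
a_0(z,\zeta)&=\int_\Omega(\rho+\lambda\mathbf 1_O)\big((\square+q^k)z,(\square+q^k)\zeta\big)_\cH\,dx,\\
a(z,\zeta)&=a_0(z,\zeta)+\lambda\int_0^T\!\!\int_{\Gamma_0}\partial_\nu z\,\partial_\nu\zeta\,d\sigma dt .
\end{align*}
Equation \eqref{eqz} identifies $\cT_{q^k}$ with the Hilbert space $L^2(\Omega)\times L^2(\Omega;\cH)$. On this space $a$ is continuous, and it is coercive by \eqref{main}. Hence $F_{q^k}[\mu^k]$ is strictly convex and coercive, and it has a unique minimizer $Z^k$.

Let $z^k$ be the solution of \eqref{diff} for $q=q^k$. Then $z^k\in\cT_{q^k}$ and $\mu^k=\partial_\nu z^k$. The Euler--Lagrange equation for $Z^k$ can be written
$$a(Z^k-z^k,\zeta)=-a_0(z^k,\zeta)\qquad\text{for all }\zeta\in\cT_{q^k}.$$
Take $\zeta=Z^k-z^k$. By the Cauchy--Schwarz inequality, and because $q^k=Q$ in $O\cap\Omega$,
$$a(\zeta,\zeta)\leq a_0(z^k,z^k)\leq\kappa^2\int_\Omega\rho\,(q^k-Q)^2dx .$$
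On the other hand $\partial_t\zeta(0)=w_0(\tilde q^{k+1}-Q)$, so \eqref{main} gives
$$s_0^{1/2}\alpha^2\int_\Omega\rho\,(\tilde q^{k+1}-Q)^2dx\leq Ma(\zeta,\zeta).$$
Since $q^{k+1}\in\cQ$ and $|q^{k+1}-Q|\leq|\tilde q^{k+1}-Q|$ pointwise, \eqref{contraction} follows.

Finally, for $q\in\cQ$, we apply \eqref{main} to the solution of \eqref{diff}:
$$\big(s_0^{1/2}\alpha^2-M\kappa^2\big)\int_\Omega\rho\,(q-Q)^2dx\leq M\lambda\int_0^T\!\!\int_{\Gamma_0}|\partial_\nu z|^2d\sigma dt .$$
For $s_0$ large, this proves \eqref{stab}.
\end{proof}

\subsection{Optimality of the time}

\begin{proof}[Proof of Theorem \ref{ThmTime}]
Let $f\in L^\infty(\Omega)$. Apply \eqref{stab} to $q=Q-\varepsilon f/w_0$, divide by $\varepsilon$, and let $\varepsilon\to0$. Since $w_0$ is bounded by \eqref{hyp}, we deduce from \eqref{diff} that
$$\|f\|_{L^2}\leq C\|\partial_\nu z\|_{L^2(\Gamma_0\times(0,T))},\qquad\text{where }z=\cS f+\cD\big(f\,\partial_tW[Q]/w_0\big)-\cD(Qz).$$
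This extends to $f\in L^2(\Omega)$ by density. By Lemmas \ref{LemH} and \ref{LemCompact}, the fluxes of the last two terms depend compactly on $f$. Consequently, for every $T'\geq T$, the map $f\mapsto\partial_\nu\cS f\in L^2(\Gamma_0\times(0,T'))$ has closed range and a finite dimensional kernel $N(T')$.

We remove the kernel by the usual invariance argument (cf.\ \cite{BLR}). The spaces $N(T')$ decrease as $T'$ increases, so they equal a fixed space $N$ for $T'$ in some interval $(T,T+2\varepsilon_0)$. Let $C_\tau=\cos(\tau\sqrt{-\Delta})$, with Dirichlet conditions. The identity
$$2\,\cS(C_\tau f)(t)=\cS f(t+\tau)+\cS f(t-\tau)$$
and the oddness of $\cS f$ show that $C_\tau N\subset N$ for $0<\tau<\varepsilon_0$. If $N\neq\{0\}$, these commuting self-adjoint operators have a common eigenvector in $N$. It is necessarily a Dirichlet eigenfunction, and its normal derivative vanishes on $\Gamma_0$, which contradicts elliptic unique continuation. Hence $N=\{0\}$, and \eqref{obs} holds at every time $T'>T$.
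\end{proof}

\section{A counterexample under the Geometric Control Condition}\label{SecCounter}

We construct smooth functions $f(x)\not\equiv0$, $R(x,t)$ and $z(x,t)$, with $R$ and $z$ even in time, such that
\begin{equation}\label{goal}
\left\{\begin{array}{l}
\square z=fR\ \text{ in }\overline\Omega\times\R,\qquad R(\cdot,0)\geq1/2,\qquad z(\cdot,0)=0,\\
z=0\ \text{ on }\partial\Omega\times\R,\qquad\partial_\nu z=0\ \text{ on }\Gamma_0\times\R .
\end{array}\right.
\end{equation}

\subsection{The domain}

Take a scalene triangle with vertices $P_i$ and angles $\theta_i$, $i=1,2,3$. Let $M_i$ be the point where the inscribed circle touches the side opposite to $P_i$. Let $a_i$ be the common distance from $P_i$ to the two other contact points. The open disks $B(P_i,a_i)$ are disjoint and mutually tangent at the contact points, and $B(P_i,a_i)$ does not meet the side opposite to $P_i$.

Round each corner inside $B(P_i,a_i/2)$, so as to obtain a smooth convex domain $\Omega$ whose boundary consists of three closed segments and three open arcs of positive curvature. For $0<\varepsilon<\min a_i/2$, set
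$$\Gamma_0=\partial\Omega\cap\bigcup_iB(P_i,a_i-\varepsilon).$$
Then $\Gamma_1=\partial\Omega\setminus\Gamma_0$ is the union of three segments of length $2\varepsilon$ centered at the $M_i$.

\begin{lemma}\label{LemGCC}
For $\varepsilon$ small, $\Gamma_0$ satisfies the GCC in time $5\diam\Omega$.
\end{lemma}

\begin{proof}
Let $\{i,j,l\}=\{1,2,3\}$. The triangle $P_lM_jM_i$ is isosceles at $P_l$. So the unit vector from $M_j$ to $M_i$ has tangential component $\sin(\theta_l/2)$ at $M_j$, directed toward $P_l$. Likewise, the unit vector from $M_j$ to $M_l$ has tangential component $\sin(\theta_i/2)$, in the opposite direction. These two numbers are nonzero and distinct. Hence neither $M_iM_jM_i$ nor $M_iM_jM_l$ obeys the reflection law at $M_j$. By continuity, for $\varepsilon$ small, no ray has three consecutive reflections on $\Gamma_1$.

Consider a generalized ray of length $5\diam\Omega$ with no non-diffractive contact with $\Gamma_0$. It is a unit speed curve whose acceleration is carried by the contact times and is normal to $\partial\Omega$. It does not touch the open curved arcs, where every contact is non-diffractive. Near each contact time, all its contacts thus lie on one straight segment, so its tangential velocity and the modulus of its normal velocity are locally constant. After a tangential contact, the ray would follow the line carrying this segment and leave $\overline\Omega$ within the time $\diam\Omega$. Therefore all contacts during the first $4\diam\Omega$ units of time are transversal, and so lie on $\Gamma_1$. There are at least three of them, a contradiction.
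\end{proof}

\subsection{Construction in a sector}\label{SecSector}

Fix $i$. Let $(r,\theta)$, $0\leq\theta\leq\theta_i$, be polar coordinates at $P_i$. Set
$$r_0=a_i-\varepsilon,\qquad\xi=\log(r/r_0),\qquad u=1/\xi\quad(r>r_0).$$
Then $\Delta=r^{-2}(\partial_\xi^2+\partial_\theta^2)$, and $u\to+\infty$ as $r\downarrow r_0$. Below, $k\geq k_0$ is an integer, $k_0$ is large, and $c,C$ are positive constants independent of $k$. Define
$$
\nu_k=\frac{(2k^4+1)\pi}{\theta_i},\qquad\omega_k=\frac{\nu_k}{r_0}\,e^{-1/(k-1)},\qquad V_k(\xi)=\nu_k^2\big(1-e^{2\xi-2/(k-1)}\big),
$$
and $I_k=\{\xi:k-\frac12\leq u\leq k+\frac32\}$. If $A_k''=V_kA_k$ on $I_k$, the functions
$$f_k=A_k(\xi)\sin(\nu_k\theta),\qquad z_k=f_k\,\frac{1-\cos(\omega_kt)}{\omega_k^2}$$
vanish for $\theta\in\{0,\theta_i\}$ and satisfy $-\Delta f_k=\omega_k^2f_k$. Hence
\begin{equation}\label{mode}
\square z_k=f_k,\qquad z_k(0)=0,\qquad\partial_t^2z_k(0)=f_k .
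\end{equation}

\noindent{\bf Step 1. The profiles.}
On $I_k$, with $\beta=2\sqrt2\,\pi/\theta_i$, we have
$$\sqrt{V_k}=\beta k^3\big(\sqrt{u-k+1}+O(1/k)\big),\qquad0\leq-V_k'\leq2\nu_k^2\leq\frac Ck\,V_k^{3/2}.$$
Let $p_k$ solve $p_k'=V_k-p_k^2$, with $p_k=\sqrt{V_k}$ at the left end of $I_k$. The bounds on $V_k'$ show that $\sqrt{V_k}$ is a subsolution and that $(1+C/k)\sqrt{V_k}$ is a supersolution. So $p_k$ exists on $I_k$, and
\begin{equation}\label{pk}
p_k=\beta k^3\big(\sqrt{u-k+1}+O(1/k)\big).
\end{equation}
We choose $A_k>0$ with $A_k'=p_kA_k$, so that $A_k''=V_kA_k$. We normalize these functions inductively by requiring $A_{k+1}=A_k$ at $u=k+1$.

By \eqref{pk}, $ck^3\leq p_k\leq Ck^3$ on $I_k$, and $p_k-p_{k+1}\geq ck^3$ on $I_k\cap I_{k+1}$. Since $|d\xi/du|$ is of order $k^{-2}$, integration gives $\sup_{I_k}A_k\leq Ce^{-ck^2}$ and
\begin{equation}\label{dominance}
\begin{array}{ll}
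A_{k+1}\leq e^{-ck}A_k&\text{for }k+\frac12\leq u\leq k+\frac34,\smallskip\\
A_{k-1}\leq e^{-ck}A_k\quad&\text{for }k+\frac14\leq u\leq k+\frac12,\quad k>k_0 .
\end{array}
\end{equation}

\noindent{\bf Step 2. Superposition.}
Fix $\chi\in C_c^\infty((-\frac12,\frac32))$ with $\chi\geq0$ and $\chi=1$ on $[-\frac14,\frac54]$. Set $\chi_k=\chi(u-k)$ and
$$f^{(i)}=\sum_{k\geq k_0}\chi_kf_k,\qquad z^{(i)}=\sum_{k\geq k_0}\chi_kz_k,\qquad E^{(i)}=\square z^{(i)}-f^{(i)},$$
all extended by zero. By the equation for $A_k$, each derivative of $\chi_kf_k$ or $\chi_kz_k$ is bounded pointwise by $Ck^NA_k$, where $C$ and $N$ depend only on the order of the derivative. So the sums are smooth on $\overline\Omega\times\R$. For $k_0$ large they are supported in $\{r_0\leq r<a_i\}$, and they vanish on $\partial\Omega$.

By \eqref{mode}, $E^{(i)}=-\sum_k[\Delta,\chi_k]z_k$. In the region $u\geq k_0$, it is thus supported in the zones
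$$Z_k=\{k+\tfrac14\leq u\leq k+\tfrac34\},\qquad k\geq k_0 .$$
On $Z_k$ we have $\chi_k=1$, and the neighboring modes are exponentially smaller by \eqref{dominance}. Also $f_k^2+|\nabla f_k|^2\geq A_k^2$, because $\nu_k\geq r$. For $k_0$ large and every space-time derivative $\partial^\gamma$, we conclude that on $Z_k\times\R$,
\begin{equation}\label{zone}
\begin{gathered}
|f^{(i)}|^2+|\nabla f^{(i)}|^2\geq A_k^2/4,\\
|\partial^\gamma f^{(i)}|\leq C_\gamma k^{N_\gamma}A_k,\qquad|\partial^\gamma E^{(i)}|\leq C_\gamma k^{N_\gamma}e^{-ck}A_k .
\end{gathered}
\end{equation}

\subsection{Construction of the two potentials}

\begin{proof}[Proof of Theorem \ref{ThmCounter}]
Fix $\varepsilon$ as in Lemma \ref{LemGCC}, and carry out the construction of Section \ref{SecSector} at the three vertices. The three supports are disjoint.

\medskip\noindent{\bf Step 1. The central region.}
Let $\varrho_i$ be the radius corresponding to $u=k_0$ in the $i$th sector, and let
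$$\mathcal C=\{x\in\overline\Omega:|x-P_i|\geq\varrho_i\text{ for }i=1,2,3\}.$$
Let $\zeta\geq0$ be smooth, and positive exactly where these three inequalities are strict. Let $b\in C^\infty(\overline\Omega)$ be positive in $\Omega$, with $b=0$ and $\partial_\nu b<0$ on $\partial\Omega$. By Sard's theorem, the function $-\sum_if^{(i)}/(\zeta b)$, defined on $\Omega\cap\{\zeta>0\}$, has a regular value $\tau>0$. Set
$$f=\sum_if^{(i)}+\tau\zeta b,\qquad z^0=\sum_iz^{(i)}+\tau\zeta b\,\frac{t^2}2,\qquad E=\square z^0-f .$$

We claim that $D=(f^2+|\nabla f|^2)^{1/2}$ is positive on $\mathcal C$. In $\Omega\cap\{\zeta>0\}$, this follows from the choice of $\tau$. On $\partial\Omega\cap\{\zeta>0\}$ we have $\partial_\nu f^{(i)}\leq0$, because $2k^4+1$ is odd, and so $\partial_\nu f<0$. On the arcs $|x-P_i|=\varrho_i$, the function $f$ agrees to first order with the single mode $f_{k_0}$. This proves the claim.

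The function $E$ is even in $t$, satisfies $E(\cdot,0)=0$, and vanishes unless $x$ belongs to the union $\mathcal Z$ of $\mathcal C$ and of all the zones $Z_k$. We have $D>0$ on $\mathcal Z$. By \eqref{zone} and the compactness of $\mathcal C$, there is $C_1$ such that
\begin{equation}\label{Ett}
|\partial_t^2E(\cdot,0)|\leq C_1D\qquad\text{on }\mathcal Z .
\end{equation}

\noindent{\bf Step 2. Making the error divisible by $f$.}
For a constant $\Lambda>1$, define
\begin{equation}\label{psi}
\psi=\frac{E}{2(|\nabla f|^2+\Lambda f^2)}\ \text{ on }\mathcal Z\times\R,\qquad\psi=0\ \text{ elsewhere},\qquad z=z^0+f^2\psi .
\end{equation}
Away from the three limit arcs $|x-P_i|=a_i-\varepsilon$, the set $\mathcal Z$ is closed, so $\psi$ is smooth there. We compute
$$\square(f^2\psi)=f^2\square\psi-4f\nabla f\cdot\nabla\psi-2\psi f\Delta f-2\psi|\nabla f|^2 .$$
Adding $\square z^0=f+2\psi(|\nabla f|^2+\Lambda f^2)$, we get $\square z=fR$, with
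$$R=1+2\Lambda f\psi+f\,\square\psi-4\nabla f\cdot\nabla\psi-2\psi\Delta f .$$
By \eqref{zone}, every derivative of $\psi$ is $O(k^Ne^{-ck}/A_k)$ on $Z_k\times\R$, for some $N$. Every derivative of $R-1$ and of $f^2\psi$ is therefore $O(k^Ne^{-ck})$ there. It follows that $R$ and $z$ are smooth across the limit arcs, and that $\square z=fR$ on $\overline\Omega\times\R$.

Both $R$ and $z$ are even in $t$. The function $z$ vanishes at $t=0$, on $\partial\Omega$ (where $z^0=f=0$), and in the disks $B(P_i,a_i-\varepsilon)$, which cover $\Gamma_0$. Since $\psi(\cdot,0)=0$, we have $R(\cdot,0)=1+f\,\partial_t^2\psi(\cdot,0)$. Now
$$|\nabla f|^2+\Lambda f^2=D^2+(\Lambda-1)f^2\geq2\sqrt{\Lambda-1}\,D|f|,$$
so \eqref{Ett} gives $|R(\cdot,0)-1|\leq C_1/(4\sqrt{\Lambda-1})$. For $\Lambda$ large, all the conditions in \eqref{goal} hold.

\medskip\noindent{\bf Step 3. Conclusion.}
For any $\eta>0$, set
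$$Q=\eta fR(\cdot,0),\qquad W=\frac R{R(\cdot,0)},\qquad h=\square W+QW,\qquad h_\partial=W|_{\partial\Omega\times\R}.$$
Then $Q\not\equiv0$, $W(0)=1$ and $\partial_tW(0)=0$, so $W=W[Q]$. The function $W+\eta z$ has the same initial and Dirichlet data, and
$$\square(W+\eta z)=\square W+\eta fR=\square W+QW=h .$$
Hence $W[0]=W+\eta z$, and the two fluxes coincide on $\Gamma_0\times\R$.
\end{proof}

\section{Conclusion}

We end with the limits of these results and the questions they leave open.

\medskip
{\bf On the geometric conditions.} Theorem \ref{ThmCounter} uses a nonzero interior source $h$, as the setting of \cite{BBE13} allows. We do not know whether the GCC implies uniqueness when $h=0$. Nor do we know whether the restriction $T>L$ in (B) can be removed.

\medskip
{\bf On the parameters.} The weight \eqref{rho} has an explicit form, but the constant $M$ and the function $K$ come from a compactness argument. Like the bound $m$, the space $\cH$ and a bound on $\kappa$ are prior information for the algorithm. Quantitative versions of Tataru's theorem (see \cite{LL}) might yield a bound on $K$. We make no claim of numerical efficiency.

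\medskip
{\bf On time-dependent potentials.} Lemma \ref{LemUC} and Proposition \ref{PropOuter} both require $q$ to be independent of time. Our method therefore does not address the controllability results of \cite{BBE13} for potentials $p(x,t)$. It would be interesting to know whether they hold under (A) for every $T>T_*$.

\begin{thebibliography}{99}

\bibitem{AB} S.~Alinhac and M.~S. Baouendi. A non uniqueness result for operators of principal type. \emph{Math. Z.}, 220:561--568, 1995.

\bibitem{BLR} C.~Bardos, G.~Lebeau and J.~Rauch. Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary. \emph{SIAM J. Control Optim.}, 30:1024--1065, 1992.

\bibitem{BBE13} L.~Baudouin, M.~de Buhan and S.~Ervedoza. Global Carleman estimates for waves and applications. \emph{Comm. Partial Differential Equations}, 38:823--859, 2013.

\bibitem{BBE17} L.~Baudouin, M.~de Buhan and S.~Ervedoza. Convergent algorithm based on Carleman estimates for the recovery of a potential in the wave equation. \emph{SIAM J. Numer. Anal.}, 55:1578--1613, 2017.

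\bibitem{BBEO} L.~Baudouin, M.~de Buhan, S.~Ervedoza and A.~Osses. Carleman-based reconstruction algorithm for waves. \emph{SIAM J. Numer. Anal.}, 59:998--1039, 2021.

\bibitem{Bel} M.~Bellassoued. Global logarithmic stability in inverse hyperbolic problem by arbitrary boundary observation. \emph{Inverse Problems}, 20:1033--1052, 2004.

\bibitem{BY} M.~Bellassoued and M.~Yamamoto. \emph{Carleman Estimates and Applications to Inverse Problems for Hyperbolic Systems}. Springer, 2017.

\bibitem{BK} A.~L. Bukhgeim and M.~V. Klibanov. Uniqueness in the large of a class of multidimensional inverse problems. \emph{Dokl. Akad. Nauk SSSR}, 260:269--272, 1981.

\bibitem{BG} N.~Burq and P.~G\'erard. Condition n\'ecessaire et suffisante pour la contr\^olabilit\'e exacte des ondes. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 325:749--752, 1997.

\bibitem{CFS} I.~P. Cornfeld, S.~V. Fomin and Ya.~G. Sinai. \emph{Ergodic Theory}. Springer, 1982.

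\bibitem{IY} O.~Yu. Imanuvilov and M.~Yamamoto. Global Lipschitz stability in an inverse hyperbolic problem by interior observations. \emph{Inverse Problems}, 17:717--728, 2001.

\bibitem{Ku} H.~Kumano-go. On an example of non-uniqueness of solutions of the Cauchy problem for the wave equation. \emph{Proc. Japan Acad.}, 39:578--582, 1963.

\bibitem{LL} C.~Laurent and M.~L\'eautaud. Lectures on unique continuation for waves. arXiv:2307.02155, 2023.

\bibitem{LLZ} Z.~Liao, Q.~L\"u and X.~Zhang. Observability of wave equations with time- and space-dependent potentials: a counterexample under GCC and a positive criterion on the disk. arXiv:2610.25327, 2026.

\bibitem{Lions} J.-L. Lions. \emph{Contr\^olabilit\'e exacte, perturbations et stabilisation de syst\`emes distribu\'es, Tome 1}. Masson, 1988.

\bibitem{Ralston} J.~Ralston. Gaussian beams and the propagation of singularities. In \emph{Studies in Partial Differential Equations}, MAA Stud. Math. 23, pages 206--248, 1982.

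\bibitem{SU} P.~Stefanov and G.~Uhlmann. Recovery of a source term or a speed with one measurement and applications. \emph{Trans. Amer. Math. Soc.}, 365:5737--5758, 2013.

\bibitem{Tataru} D.~Tataru. Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem. \emph{Comm. Partial Differential Equations}, 20:855--884, 1995.

\bibitem{Yam} M.~Yamamoto. Uniqueness and stability in multidimensional hyperbolic inverse problems. \emph{J. Math. Pures Appl.}, 78:65--98, 1999.

\end{thebibliography}

\end{document}
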